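# Strange attractors with density one at resonance of a robust heteroclinic network

Claude

*Autonomous unpublished manuscript*

## Abstract

A robust heteroclinic cycle changes stability at resonance, when the product $\delta_X$ of its eigenvalue ratios passes through one. Kirk, Postlethwaite and Rucklidge studied this event in a network in $\mathbb R^4$ with complex eigenvalues at one equilibrium. They found infinitely many periodic orbits in approximate return maps, and observed three chaotic attractors in a numerical example. We prove that chaotic attractors occur for most parameters in a generic family crossing this resonance. With $\mu=1-\delta_X$, the parameters for which the flow has a strange attractor with a physical SRB measure have Lebesgue density one at $\mu=0^+$. Moreover, for each $\tau>0$ there is $c>0$ such that at least $c/\mu$ strange attractors coexist on a parameter set of lower density at least $1-\tau$. No condition on the size of the rotation frequency is needed. We also find the exact leading-order number of stable one-circuit periodic orbits, and show that a residual set of parameters has infinitely many stable orbits making two circuits.

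## 1. Introduction

Symmetry forces a differential equation to have invariant subspaces. Saddle–sink connections inside these subspaces can join into heteroclinic cycles and networks that survive symmetric perturbations. Such a cycle can lose stability at a resonance bifurcation, where an algebraic condition on the eigenvalues is met. In the simplest cases one periodic orbit of long period is born [6, 16]; complex eigenvalues allow more complicated outcomes [15]. This article concerns the chaotic attractors created at resonance, and how often they occur. We use the following terms.

**Definition.** The *basin* of an invariant probability measure is the set of initial conditions whose time averages converge to it. A *strange attractor* is the support of an ergodic invariant probability measure that has a positive Lyapunov exponent, has absolutely continuous conditional measures on unstable manifolds (the SRB property), and has a basin of positive volume.

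**Definition.** The *lower density* of a measurable set $E\subset(0,\infty)$ is $\liminf_{m\to0^+}|E\cap(0,m)|/m$, where $|\cdot|$ is Lebesgue measure. Upper density is defined with $\limsup$.

Kirk, Postlethwaite and Rucklidge [11] analysed resonance in two networks in $\mathbb R^4$. The richer one, their Case II, was introduced in [10] and has a saddle-focus. Working with approximate maps, they found that infinitely many one-circuit periodic orbits appear when $\delta_X$ falls through one. They estimated the position of a chaotic attractor on the supposition that one exists, and found three such attractors numerically. The existence of chaotic attractors was not proved, the stability of the periodic orbits was not determined, and orbits making several circuits were left open.

Existence proofs for non-hyperbolic strange attractors go back to Benedicks and Carleson [2]. Parameter sets of positive measure have been obtained near homoclinic tangencies [12] and for rank-one maps [21]. Applications include broken heteroclinic attractors with large twisting [19] and the Shilnikov–Hopf bifurcation [20]. Positive lower density is known at saddle-node cycles [5], and infinitely many strange attractors can coexist near homoclinic tangencies [4].

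The closest work concerns homoclinic loops to a saddle-focus. Ovsyannikov and Shilnikov [13, 14] showed that systems with infinitely many stable periodic orbits are dense among those with a dissipative loop of Shilnikov type. Homburg [8] studied the measure of the parameters with periodic and strange attractors when the loop persists. Pumariño and Rodríguez [17, 18] constructed families that stay exactly at resonance and have many, even infinitely many, strange attractors on parameter sets of positive measure.

We consider a generic family that crosses resonance, and put $\mu=1-\delta_X$. Our main result, Theorem 5.3, gives strange attractors on a set of **density one**, and shows that their number grows without bound. For example, at least $1/(\mu\log(1/\mu))$ of them coexist on a set of density one. Theorem 5.1 shows that only finitely many of the one-circuit orbits near the resonant cycle are stable at any one time. In the supercritical case their number, up to symmetry, is asymptotic to
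$$\frac{\beta}{2\pi\mu}\log\Big(1+\frac4{\beta^2}\Big),$$
where $\beta$ is an explicit combination of eigenvalues. Theorem 5.2 gives stable orbits with any even number of circuits. All three theorems concern the flow itself, with no truncation of the return map.

The proof uses parameter windows in which the two-circuit return map is nearly quadratic. The use of two-circuit orbits comes from the work on saddle-focus loops, and the rescaling is of the kind used in [12]. Inside each window we apply a theorem of Berger [3]. The new point is that at resonance these windows overlap: every small $\mu>0$ lies in a number of them of order $1/\mu$. An averaging argument converts this overlap into density one.

Section 2 states the assumptions and section 3 constructs the local and global maps. In section 4 we compose the maps and reduce them to a planar family. The theorems are proved in section 5, and section 6 discusses their scope.

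## 2. The heteroclinic network

Let $\dot{\mathbf x}=\mathbf f(\mathbf x,\mu)$, where $\mathbf x=(x_1,x_2,x_3,y_3)\in\mathbb R^4$ and $\mathbf f$ is $C^\infty$. The system commutes with the maps $\kappa_1$, $\kappa_2$, $\kappa_3$ that change the signs of $x_1$, of $x_2$, and of $(x_3,y_3)$ respectively. We restrict to $x_1,x_2\ge0$, and assume the following for small $|\mu|$.

- **A1:** There are equilibria $A$ on the positive $x_1$ axis, $B$ on the positive $x_2$ axis, and $X\ne0$ in the plane $x_1=x_2=0$. Their eigenvalues are as follows, where every constant except possibly $e_{By}$ is positive.

| | $x_1$ direction | $x_2$ direction | $(x_3,y_3)$ plane |
|---|---|---|---|
| $A$ | $-r_A$ | $e_A$ | $-c_A\pm i\omega$ |
| $B$ | $-c_B$ | $-r_B$ | $e_{Bx}>e_{By}\neq 0$ |
| $X$ | $e_X$ | $-c_X$ | $-r_X,\ -\lambda$ |

- **A2:** There are connections $A\to B$ in the plane $x_3=y_3=0$, $B\to X$ in $x_1=0$, and $X\to A$ in $x_2=0$. The second is a branch of the strong unstable manifold of $B$, associated with $e_{Bx}$.

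- **A3:** Radial contraction dominates: $r_A>c_A$, $r_B>-e_{By}$ and $r_X>\lambda$.

We write
$$\delta_A=\frac{c_A}{e_A},\quad \delta_B=\frac{c_B}{e_{Bx}},\quad \delta_C=\frac{c_X}{e_X},\quad \delta_X=\delta_A\delta_B\delta_C,\quad \Omega=\frac{\omega}{e_A},\quad \beta=\Omega\delta_B\delta_C .$$

Assumptions A1–A3 hold for the cycle through $X$ in the Case II network of [11], where $e_{By}>0$. That network contains further equilibria $Y$, $P$, $Q$ and a continuum of further cycles, about which we assume nothing. The case $e_{By}<0$ is the isolated cycle of [11, §6]. The remaining assumptions are generic.

- **A4:** $\delta_X$ crosses one with non-zero speed, and the parameter is chosen so that $\delta_X=1-\mu$.

- **A5:** Near each of $A$, $B$ and $X$ the flow is linearised by an equivariant change of coordinates that is jointly $C^8$ in $(\mathbf x,\mu)$.

- **A6:** The connections $B\to X$ and $X\to A$ have no inclination flip, in the sense of (3.3) below.

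By Sternberg's theorem with parameters [9], A5 holds unless the eigenvalues at $\mu=0$ satisfy one of finitely many integer relations. Equivariance is obtained by averaging the coordinate change over the isotropy group. A6 can be arranged by an arbitrarily small equivariant perturbation supported away from the equilibria.

We identify points related by $\kappa_3$, so orbits and attractors are counted up to symmetry. Since $\kappa_3$ acts freely on the trajectories we consider, each attractor we find corresponds to one or two attractors in $\mathbb R^4$.

## 3. Maps for the dynamics near the network

### 3.1. Coordinates, cross-sections and local maps

In the coordinates of A5, with $u$ denoting the radial coordinate and $z=x_3+iy_3$ near $A$, the flow is
$$\begin{aligned}
A:&\quad \dot u=-r_Au,\quad \dot x_2=e_Ax_2,\quad \dot z=(-c_A+i\omega)z,\\
B:&\quad \dot x_1=-c_Bx_1,\quad \dot u=-r_Bu,\quad \dot x_3=e_{Bx}x_3,\quad \dot y=e_{By}y,\\
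X:&\quad \dot x_1=e_Xx_1,\quad \dot x_2=-c_Xx_2,\quad \dot y=-\lambda y,\quad \dot u=-r_Xu .
\end{aligned}$$
After scaling the coordinates, we take the following cross-sections inside the linearisation domains. Each is a small neighbourhood of the point where a connection crosses it.

| section | equation | coordinates | crossing point |
|---|---|---|---|
| $H_A^{\rm in}$ | $z=e^{i\theta}$ | $(x_2,\theta,u)$ | $(0,\theta_0,u_0)$ |
| $H_A^{\rm out}$ | $x_2=1$ | $(z,u)$ | origin |
| $H_B^{\rm in}$ | $x_1=1$ | $(x_3,y,u)$ | $(0,0,u_B)$ |
| $H_B^{\rm out}$ | $x_3=1$ | $(x_1,y,u)$ | origin |
| $H_X^{\rm in}$ | $x_2=1$ | $(x_1,y,u)$ | $(0,y_X,u_X)$ |
| $H_X^{\rm out}$ | $x_1=1$ | $(x_2,y,u)$ | origin |

Put $p=e_{By}/e_{Bx}$ and $q=r_B/e_{Bx}$, so that $p<1$ and $p+q>0$. The local maps are exactly
$$\begin{aligned}
\phi_A(x_2,\theta,u)&=\big(x_2^{\delta_A}e^{i(\theta-\Omega\log x_2)},\ u\,x_2^{r_A/e_A}\big),\\
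\phi_B(x_3,y,u)&=\big(|x_3|^{\delta_B},\ \pm y|x_3|^{-p},\ u|x_3|^{q}\big),\\
\phi_X(x_1,y,u)&=\big(x_1^{\delta_C},\ y\,x_1^{\lambda/e_X},\ u\,x_1^{r_X/e_X}\big).
\end{aligned}\tag{3.1}$$
The sign in $\phi_B$ is that of $x_3$, because a trajectory leaving through $x_3=-1$ is replaced by its image under $\kappa_3$.

### 3.2. Global maps

The global maps are $C^8$ local diffeomorphisms that preserve the invariant subspaces. They therefore have the form
$$\begin{aligned}
\Psi_{AB}(z,u)&=\big(M(z,u)z,\ U(z,u)\big),\\
\Psi_{BX}(x_1,y,u)&=(m_1x_1,\ Y_1,\ U_1),\\
\Psi_{XA}(x_2,y,u)&=(m_2x_2,\ \theta_0+Y_2,\ u_0+U_2).
\end{aligned}\tag{3.2}$$
Here $M$ is an invertible real $2\times2$ matrix and $m_1,m_2>0$. All the functions are at least $C^7$ in the section coordinates and $\mu$. Assumption A6 is that
$$\partial_yY_1(0)\ne0,\qquad \partial_yY_2(0)\neq0\qquad\text{at }\mu=0.\tag{3.3}$$

Let $M_0=M(0,0)$, and write the first component of $M_0e^{i\theta}$ as $R\cos(\theta-\theta_1)$ with $R>0$. The global constant of the cycle is
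$$D=R^{\delta_B\delta_C}\,m_1(0)^{\delta_C}\,m_2(0).$$
The case $D<1$ is the supercritical case considered in [11].

## 4. Preliminary analysis of maps

### 4.1. Composing the maps

On $H_A^{\rm in}$ put
$$s=-\log x_2,\qquad \xi=\Omega s+\theta_0-\theta_1,\qquad w=(w_1,w_2)=(\theta-\theta_0,\,u-u_0),\qquad \psi=\xi+w_1 .$$
Let $F:(\xi,w)\mapsto(\xi',w')$ be the composition of the six maps. We estimate it on
$$\mathcal R=\{\xi\ge\xi_0,\ |w|\le\rho,\ |\mu|\le\mu_1,\ |\cos\psi|\ge e^{-\varepsilon\xi}\}.$$

Call a function on $\mathcal R$ *tame* if it and its derivatives in $(\xi,w,\mu)$ up to order five are bounded by a constant times a power of $\xi/|\cos\psi|$. For coefficients of differential forms we require order four. Call a function *negligible* if it is $e^{-2\gamma\xi}$ times a tame function. Here $\gamma>0$ is fixed and small compared with the finitely many positive rates that appear below.

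Tame functions are closed under sums and products. Replacing negligible arguments of one of the functions in (3.2) by zero changes its value by a negligible amount. Only finitely many functions will occur, and the powers in their bounds do not depend on $\varepsilon$. We may therefore take $\varepsilon,\rho,\mu_1$ small and $\xi_0$ large, so that each negligible function is $O(e^{-\gamma\xi})$ on $\mathcal R$ together with its derivatives.

**Lemma 4.1.** *The map $F$ is defined on $\mathcal R$. Up to negligible terms,*
$$\xi'=(1-\mu)\xi+d(\mu)-\beta(\mu)\log|\cos\psi|,\qquad w'=0,\tag{4.1}$$
*where $d(\mu)=-\Omega\log D+\mu(\theta_0-\theta_1)$.*

*Proof.* Since $r_A>c_A$, the trajectory reaches $H_B^{\rm in}$ at
$$(x_3,y,u)=(0,0,u_B)+e^{-\delta_As}(v_1,v_2,v_3),$$
with each $v_i$ tame. Up to negligible terms, $(v_1,v_2)$ equals
$$(\bar v_1(\psi),\bar v_2(\psi))=M_0e^{i(\psi+\theta_1)},\qquad\text{where }\bar v_1=R\cos\psi .$$
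Put $t=-\log|x_3|=\delta_As-\log|v_1|$. The trajectory reaches $H_B^{\rm out}$ at
$$x_1=e^{-\delta_Bt},\qquad y^B=\pm v_2\,e^{-\delta_As+pt},\qquad u^B=u_Be^{-qt}+v_3e^{-\delta_As-qt}.\tag{4.2}$$
All three are negligible, because $p<1$ and $q>0$.

Put $\sigma=\delta_Bt-\log m_1$, the value of $-\log x_1$ on $H_X^{\rm in}$. The trajectory reaches $H_X^{\rm out}$ at
$$x_2=e^{-\delta_C\sigma},\qquad y^X=Y_1e^{-\lambda\sigma/e_X},\qquad u^X=U_1e^{-r_X\sigma/e_X},\tag{4.3}$$
which are again negligible. Hence $w'=(Y_2,U_2)$ is negligible, and
$$s'=\delta_C\sigma-\log m_2=\delta_Xs-\delta_B\delta_C\log|\cos\psi|-\log D+\text{negligible}.$$
Rewriting this in terms of $\xi$ gives (4.1). ∎

### 4.2. The radial direction

The map $F$ is three-dimensional, while Berger's theorem is planar. The next lemma will allow us to factor out one direction.

**Lemma 4.2.** *For $W\in\mathbb R^2$ with $|W|\le\rho$, the preimage under $DF(\xi,w)$ of the line spanned by $(W_1,W_2,1)$ is spanned by a vector $(\Theta_1,\Theta_2,1)$. The function $\Theta(\xi,w,\mu,W)$ is negligible, including its derivatives in $W$.*

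*Proof.* The preimage is the kernel of the two-form
$$\varpi=(d\xi'-W_1\,dw_2')\wedge(dw_1'-W_2\,dw_2'),$$
where $\mu$ and $W$ are held fixed. Say that $\varpi$ is *adapted* to a triple of functions $(h_1,h_2,h_3)$ if it is a non-zero multiple of
$$dh_1\wedge dh_2+b_1\,dh_1\wedge dh_3+b_2\,dh_2\wedge dh_3$$
with $b_1,b_2$ tame. Say that it is *strongly adapted* if $b_1,b_2$ are negligible. We work backwards around the cycle.

Expand $\varpi$ using $\Psi_{XA}$ and $dx_2=-\delta_Cx_2\,d\sigma$. The coefficient of $d\sigma\wedge dy^X$ is
$$\Omega\delta_C\big(\partial_yY_2(0)-W_2\,\partial_yU_2(0)\big)+\text{negligible}.$$
By (3.3) this is bounded away from zero for small $\rho$, so $\varpi$ is adapted to $(\sigma,y^X,u^X)$.

By (4.3), $d\sigma\wedge dy^X=e^{-\lambda\sigma/e_X}d\sigma\wedge dY_1$, while $du^X$ carries the factor $e^{-r_X\sigma/e_X}$. Since $r_X>\lambda$, the form is strongly adapted to $(\sigma,Y_1,U_1)$.

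Now expand using $\Psi_{BX}$. The coefficient of $dt\wedge dy^B$ is $\delta_B\partial_yY_1(0)$ plus a negligible term, so $\varpi$ is adapted to $(t,y^B,u^B)$. Replacing $u^B$ by $\tilde u=u^B-u_Be^{-qt}$ changes that coefficient negligibly. Thus $\varpi$ is adapted to $(t,y^B,\tilde u)$.

Put $E=e^{-\delta_As+pt}$. By (4.2), $\tilde u=Ev_3e^{-(p+q)t}$, so $d\tilde u$ is $E$ times a negligible one-form. Also
$$dt\wedge dy^B=\pm E\,dt\wedge(dv_2-\delta_Av_2\,ds).$$
Up to negligible terms, $\varpi$ is therefore a multiple of
$$\Big(\delta_A\,ds-\frac{\bar v_1'}{\bar v_1}d\psi\Big)\wedge\big(\bar v_2'\,d\psi-\delta_A\bar v_2\,ds\big)=\frac{\delta_A\det M_0}{\Omega R\cos\psi}\,d\xi\wedge dw_1 .$$
Here we used $\bar v_1\bar v_2'-\bar v_2\bar v_1'=\det M_0$. Hence $\varpi$ is strongly adapted to $(\xi,w_1,w_2)$, and its kernel is spanned by $(b_2,-b_1,1)$. ∎

### 4.3. Two-circuit windows

Define
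$$g_\mu(\xi)=(1-\mu)\xi+d(\mu)-\beta(\mu)\log|\cos\xi| ,$$
so that (4.1) reads $\xi'=g_\mu(\psi)-(1-\mu)w_1$. The critical points of $g_\mu$ are $n\pi+\vartheta_c(\mu)$, where $\tan\vartheta_c=-(1-\mu)/\beta$ and $|\vartheta_c|<\pi/2$. The critical values are $(1-\mu)n\pi+h(\mu)$, where $h$ is $C^1$ and independent of $n$.

Let $\mu_0>0$ be small, and consider pairs of integers $(j,n)$ with $j$ large and $j\le\mu_0n$. We look for an orbit of period two,
$$\xi_c=n\pi+\vartheta_c\ \longmapsto\ \xi_v=(n-j)\pi+\tfrac\pi2+\eta\ \longmapsto\ \xi_c ,\qquad 0<\eta<1 .$$
The two conditions are
$$n\pi\mu=j\pi-\tfrac\pi2-\eta+h(\mu),\tag{4.4}$$
$$-\beta\log\sin\eta=(2-\mu)\big(j\pi-\tfrac\pi2-\eta\big)+h+\vartheta_c-d .\tag{4.5}$$

By contraction, (4.4) has a solution $\mu=j/n+O(1/n)$ depending continuously on $\eta\in[0,1]$. The right side of (4.5) then lies between $j\pi$ and $3j\pi$. The intermediate value theorem gives a solution $(\mu_*,\eta)$, with
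$$e^{-3\pi j/\beta}\le\sin\eta\le e^{-\pi j/\beta}.\tag{4.6}$$
Put
$$K=\tfrac12g_{\mu_*}''(\xi_c),\qquad \Lambda=g_{\mu_*}'(\xi_v)=1-\mu_*-\beta\cot\eta .$$
Then $K$ is bounded above and below by positive constants, and $|\Lambda|$ is comparable to $1/\eta$.

Suppose $j$ is fixed and $n\to\infty$. Then $\mu_*\to0$, and every limit point of $\eta$ solves
$$2\eta-\beta(0)\log\sin\eta=(2j-1)\pi+h(0)+\vartheta_c(0)-d(0).$$
The left side is strictly decreasing for small $\eta$, so the limit point is unique. Consequently
$$n\pi\mu_*=j\pi+O(1),\quad K\quad\text{and}\quad\Lambda\quad\text{converge as }n\to\infty\text{ with }j\text{ fixed}.\tag{4.7}$$

Introduce coordinates $\zeta=(\zeta_1,\zeta_2,\zeta_3)$ and a parameter $a$ by
$$\xi=\xi_c+\frac{\zeta_1}{K\Lambda},\qquad w=\frac{(\zeta_2,\zeta_3)}{|\Lambda|^3},\qquad \mu=\mu_*-\frac{a}{n\pi K\Lambda^2}.\tag{4.8}$$
Let $G_a$ be the map $F^2$ in these coordinates, and let $\mathcal Q=[-100,100]^3$. In the rest of section 4, $o(1)$ denotes a quantity that tends to zero as $j\to\infty$, uniformly in $n\ge j/\mu_0$.

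**Lemma 4.3.** *If $\mu_0$ is small enough, then $G_a$ is defined on $\mathcal Q$ for all large $j$ and $|a|\le3$, and*
$$G_a(\zeta)=(\zeta_1^2+a,\,0,\,0)+o(1)\qquad\text{in }C^3(\mathcal Q\times[-3,3]).$$

*Proof.* All estimates are in $C^3$ with respect to $(\zeta,a)$. Negligible terms evaluated near $\xi_c$ or $\xi_v$ are $O(e^{-2\gamma n})$. By (4.6), $|\Lambda|^3=O(e^{\gamma n})$ if $\mu_0$ is small. So these terms remain $o(1)$ after multiplication by $|\Lambda|^3$.

At the initial point, Taylor's formula gives
$$g_{\mu_*}(\psi)=\xi_v+\frac{\zeta_1^2+O(1/|\Lambda|)}{K\Lambda^2}.$$
Since $\psi=n\pi+O(1)$, we also have
$$g_\mu(\psi)-g_{\mu_*}(\psi)=\frac{a+O(1/n)}{K\Lambda^2}.$$
The term $(1-\mu)w_1$ is $O(|\Lambda|^{-3})$. After one circuit, the new value of $\psi$ is therefore
$$\psi^{(1)}=\xi_v+\frac{\Delta}{K\Lambda^2},\qquad \Delta=\zeta_1^2+a+o(1),$$
and $w$ is negligible. In particular $|\cos\psi^{(1)}|\ge\frac12\sin\eta$. By (4.6) the new point lies in $\mathcal R$ if $\mu_0$ is small.

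Near $\xi_v$, the $i$th derivative of $g_{\mu_*}$ is $O(|\Lambda|^i)$ for $i\geq1$. Hence
$$g_{\mu_*}(\psi^{(1)})=\xi_c+\frac{\Delta}{K\Lambda}+O(\Lambda^{-2}).$$
Replacing $\mu_*$ by $\mu$ adds a term of size $(n+|\log\eta|)/(n\Lambda^2)=O(\Lambda^{-2})$. Thus the first component of $G_a$ is $\Delta+o(1)$. The other two components are $|\Lambda|^3$ times negligible terms. ∎

### 4.4. Reduction to a planar map

We now construct an invariant foliation by the graph transform method [7]. Write $\bar\zeta=(\zeta_1,\zeta_2)$.

**Lemma 4.4.** *For large $j$ and $|a|\le3$, there is a $C^2$ foliation by curves $L_{\bar\zeta}$ through the points $(\bar\zeta,0)$, $\bar\zeta\in[-50,50]^2$. Each curve is a graph over $|\zeta_3|\le1$. For $\bar\zeta\in[-4,4]^2$, the map $G_a$ sends $L_{\bar\zeta}$ into a leaf $L_{\bar G_a(\bar\zeta)}$ and contracts it by a factor of at most $\frac12$. Moreover*
$$\bar G_a(\bar\zeta)=(\zeta_1^2+a,\,0)+\mathcal E(\bar\zeta,a),\qquad \|\mathcal E\|_{C^2([-4,4]^2\times[-3,3])}=o(1).$$

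*Proof.* Apply Lemma 4.2 twice. The preimage under $DF^2$ of the line with slope $W$ has slope $\Theta^{(2)}(\zeta,a,W)$, with slopes measured in the coordinates $(\xi,w)$. The initial point and its image under $F$ have bounded derivatives in $(\zeta,a)$. Hence $\Theta^{(2)}$ has $C^3$ norm $o(1)$.

Fix a smooth function $\chi$ with values in $[0,1]$, supported in the interior of $\mathcal Q$ and equal to one on $[-60,60]^3$. For $V:\mathcal Q\times[-3,3]\to\mathbb R^2$, extend $\chi V$ by zero and set
$$(\mathcal TV)(\zeta,a)=\Theta^{(2)}\big(\zeta,a,(\chi V)(G_a\zeta,a)\big).$$
The ball $\|V\|_{C^{2,1}}\le\rho$ is complete in the supremum norm. Since $G_a$ is bounded in $C^3$, the operator $\mathcal T$ maps this ball into a ball of radius $o(1)$. It is a contraction in the supremum norm, because $\partial_W\Theta^{(2)}=o(1)$. Let $V$ be its fixed point.

In the coordinates $\zeta$, the corresponding line field is spanned by $(K\Lambda|\Lambda|^{-3}V_1,\,V_2,\,1)$. It is $o(1)$-close to $(0,0,1)$ in $C^2$. It is invariant wherever $\chi(G_a\zeta)=1$, and in particular where $|\zeta_1|\le6$.

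Let the leaves be its integral curves, and let $\Pi_a$ be the projection along them to the plane $\zeta_3=0$. Then $\Pi_a$ is $o(1)$-close to $\zeta\mapsto\bar\zeta$ in $C^2$, jointly in $(\zeta,a)$. The planar map is $\bar G_a(\bar\zeta)=\Pi_aG_a(\bar\zeta,0)$, and its estimate follows from Lemma 4.3. The leaves are contracted because the third component of $G_a$ has derivative $o(1)$. ∎

## 5. Resonance of the network

Throughout this section A1–A6 are assumed, and $\mu_0$ is as in Lemma 4.3.

### 5.1. Stable periodic orbits

A *one-circuit orbit* is a periodic orbit given by a fixed point of $F$ with $\xi\ge\xi_0$ and $|w|\le\rho$. These are the orbits that stay near the cycle and close, up to symmetry, after one trip around it. We take $\xi_0$ large, and let $N(\mu)$ be the number of them that are asymptotically stable.

**Theorem 5.1.** *With $\beta$, $\Omega$ and $D$ evaluated at $\mu=0$, put*
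$$\alpha_*=\frac\beta2\log\Big(1+\frac4{\beta^2}\Big),\qquad \ell=\min\{\alpha_*,\max\{0,\Omega\log D\}\}.$$
*Then $N(\mu)$ is finite for small $\mu\ne0$, and*
$$\lim_{\mu\to0^+}\mu N(\mu)=\frac{\alpha_*-\ell}{\pi},\qquad \lim_{\mu\to0^-}|\mu|N(\mu)=\frac{\ell}{\pi}.$$

*Proof.* We first check that all fixed points lie in $\mathcal R$. Wherever $F$ is defined, $s'=\delta_B\delta_Ct+O(1)$ and $v_1=R\cos\psi+O(e^{-\delta_As})$. At a fixed point the first identity gives
$$-\delta_B\delta_C\log|v_1|=\mu s+O(1).$$
The second then gives $|\cos\psi|\ge e^{-\varepsilon\xi}$, for small $|\mu|$ and large $\xi_0$.

By Lemma 4.1, at a fixed point $w=O(e^{-\gamma\xi})$ and
$$DF=\begin{pmatrix}1-\mu+\beta\tan\psi&\beta\tan\psi&0\\0&0&0\\0&0&0\end{pmatrix}+O(e^{-\gamma\xi}).\tag{5.1}$$
Stability requires $|\operatorname{tr}DF|\le3$. So each stable fixed point has $\xi=n\pi+\vartheta$, with $\vartheta$ in the compact interval $J\subset(-\frac\pi2,\frac\pi2)$ on which $|\tan\vartheta|\le6/\beta$.

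For $\vartheta\in J$, the equation $w'=w$ is solved by contraction, and its solution $w(\vartheta)$ is $O(e^{-\gamma n\pi})$ in $C^2$. The remaining equation is
$$-\beta\log\cos\vartheta=\alpha_n+O(|\mu|+e^{-\gamma n\pi}),\qquad \alpha_n=n\pi\mu+\Omega\log D,\tag{5.2}$$
where the error is small in $C^2(J)$. The left side has second derivative at least $\beta$, so there are at most two solutions for each $n$. Solutions require $\alpha_n$ to be bounded, so $N(\mu)$ is finite when $\mu\ne0$.

Without its error term, (5.2) has two simple roots when $\alpha_n>0$ and none when $\alpha_n<0$. By (5.1), the limiting multipliers at a root are $0$, $0$ and $1+\beta\tan\vartheta$. They lie inside the unit circle exactly when $-2/\beta<\tan\vartheta<0$. This selects the negative root, with $0<\alpha_n<\alpha_*$.

Fix $\tau>0$. For large $n$ and small $|\mu|$, there is therefore exactly one stable fixed point if $\alpha_n\in[\tau,\alpha_*-\tau]$, and none if $\alpha_n\notin[-\tau,\alpha_*+\tau]$. The other values of $n$ contribute at most $8\tau/(\pi|\mu|)+O(1)$ fixed points.

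The numbers $\alpha_n$ form an arithmetic progression with step $\pi\mu$, starting at $\Omega\log D+O(\mu)$. The part of $(0,\alpha_*)$ to the right of $\Omega\log D$ has length $\alpha_*-\ell$, and the part to the left has length $\ell$. Letting $\mu\to0^\pm$ and then $\tau\to0$ proves the theorem. ∎

The two limits add up to $\alpha_*/\pi$, which depends on the eigenvalues alone. Orbits with more circuits behave differently, since infinitely many of them can be stable at once.

**Theorem 5.2.** *(a) For each $k\ge1$ there is $c_k>0$ such that, for all small $\mu>0$, at least $c_k/\mu$ stable periodic orbits make exactly $2k$ circuits.*

*(b) For a residual set of $\mu\in(0,\mu_0)$ and every $k\ge1$, infinitely many stable periodic orbits make exactly $2k$ circuits.*

*Proof.* Choose a compact interval $\mathcal A_k\subset(-2,1)$, with non-empty interior, on which $\zeta_1\mapsto\zeta_1^2+a$ has a hyperbolic attracting cycle of least period $k$. By Lemma 4.3, $G_a$ also has one for all $a\in\mathcal A_k$ once $j$ is large. Let $O_{j,n}$ be the open interval of $\mu$ that corresponds under (4.8) to the interior of $\mathcal A_k$. For fixed $\mu$, different values of $n$ give different orbits, because $n$ identifies the critical point that the orbit visits.

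For (a), fix a large $j$. By (4.7), the intervals $n\pi O_{j,n}$ converge to a non-degenerate interval in $(0,\infty)$. The number of $n$ for which $n\pi\mu$ lies in its middle half is at least $c_k/\mu$.

For (b), note that $O_{j,n}$ lies within $O(1/n)$ of $j/n$. For every $j_0$, the union of these intervals over $j\ge j_0$ and $n\ge j/\mu_0$ is therefore open and dense in $(0,\mu_0)$. Intersect these unions over $j_0$ and $k$. ∎

### 5.2. Strange attractors

Fix any neighbourhood of the cycle and its symmetric copy. Let $S(\mu)$ be the number of strange attractors contained in it.

**Theorem 5.3.** *(a) For every $\tau>0$ there is $c>0$ such that $S(\mu)\ge c/\mu$ on a set of lower density at least $1-\tau$.*

*(b) If $H$ is any function with $\mu H(\mu)\to0$ as $\mu\to0^+$, then $S(\mu)\ge H(\mu)$ on a set of density one. In particular, strange attractors exist on a set of density one.*

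*(c) Every subinterval of $(0,\mu_0)$ contains a set of positive measure on which $S(\mu)\ge1$.*

We use the following result. The maps in it need not be invertible, and unstable manifolds are taken in the space of backward orbits.

**Theorem (Berger [3, Main Theorem]).** *For every $\tau>0$ there are $a_0>-2$, close to $-2$, and $b>0$ with the following property. Let $\tilde{\mathcal E}:\mathbb R^3\to\mathbb R^2$ have $C^2$ norm less than $b$. Then, for $a$ in a subset of $[-2,a_0]$ of relative measure greater than $1-\tau$, the map*
$$\bar\zeta\mapsto(\zeta_1^2+a,0)+\tilde{\mathcal E}(\bar\zeta,a)$$
*has an ergodic hyperbolic SRB measure, with a positive Lyapunov exponent and a basin of positive area.*

Given $\tau$, let $I_{j,n}$ be the interval of $\mu$ that corresponds under (4.8) to $a\in[-2,a_0]$.

**Lemma 5.4.** *For all large $j$ and all $n\ge j/\mu_0$, there is a subset of $I_{j,n}$ of relative measure greater than $1-\tau$ on which the flow has a strange attractor. This attractor meets $H_A^{\rm in}$ only near $\xi_c$ and $\xi_v$.*

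*Proof.* We extend the planar map, apply Berger's theorem, and lift the resulting measure.

*Extension.* Let $\chi_1$ be a smooth cut-off equal to one on $[-\frac52,\frac52]$ and supported in $(-3,3)$. Let $\varrho:\mathbb R\to(-4,4)$ be a diffeomorphism with bounded derivatives that is the identity on $[-3,3]$. Put
$$\tilde{\mathcal E}(\zeta_1,\zeta_2,a)=\chi_1(\zeta_1)\,\chi_1(a)\,\mathcal E(\zeta_1,\varrho(\zeta_2),a).$$
By Lemma 4.4, its $C^2$ norm and the Jacobian determinant of the extended map are less than $b$ for large $j$. Take $a$ in Berger's set, and let $\bar\nu$ be the measure.

Orbits of the extended map that reach $|\zeta_1|\ge\frac52$ tend to infinity. So $\bar\nu$ and all orbits in its basin lie in the strip $|\zeta_1|<\frac52$. On that strip the extended map is $\bar G_a(\zeta_1,\varrho(\zeta_2))$, and its image lies in $|\zeta_2|<1$, where it agrees with $\bar G_a$.

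Let $\mathcal K$ be the compact set of points whose forward $\bar G_a$-orbits stay in $[-\frac52,\frac52]\times[-4,4]$. Then $\bar\nu$ is a $\bar G_a$-invariant measure on $\mathcal K$. Applying $\varrho$ to the second coordinate of the basin shows that the $\bar G_a$-basin of $\bar\nu$ in $\mathcal K$ has positive area.

*Lifting.* This step is standard for contracting foliations; compare [1]. For a continuous function $\varphi$, put $\varphi_k(\bar\zeta)=\varphi(G_a^k(\bar\zeta,0))$ on $\mathcal K$. Since leaves are contracted,
$$\big|\varphi(G_a^{i+k}\zeta)-\varphi_k(\bar G_a^{\,i}\bar\zeta)\big|\le\epsilon_k\qquad(\bar\zeta\in\mathcal K,\ \zeta\in L_{\bar\zeta},\ i\ge0),$$
where $\epsilon_k\to0$. For every $\zeta$ on a leaf over the basin of $\bar\nu$, the time averages of $\varphi$ therefore converge to
$$\nu(\varphi)=\lim_{k\to\infty}\int\varphi_k\,d\bar\nu .$$
This defines an invariant probability measure $\nu$ that projects to $\bar\nu$. Its basin has positive volume, because the foliation is $C^2$. Its basin also has full $\nu$-measure, so $\nu$ is ergodic.

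The derivative $DG_a$ preserves the leaf direction and induces $D\bar G_a$ on the quotient. The Lyapunov exponents of $\nu$ are thus those of $\bar\nu$, together with a negative one along the leaves.

*SRB property.* A backward orbit $(\bar\zeta^{(-k)})_{k\ge0}$ in $\mathcal K$ determines the single point $\bigcap_kG_a^k(L_{\bar\zeta^{(-k)}})$. Since $G_a$ is injective, this identifies the natural extension of $(\bar G_a,\bar\nu)$ with $(G_a,\nu)$. For a constant $C$ and every $k$, the points determined by two backward orbits $\bar\zeta,\bar\zeta'$ are at distance at most
$$C2^{-k}+C^k\big|\bar\zeta^{(-k)}-\bar\zeta'^{(-k)}\big| .$$
Apply this at time $-i$, with $k$ a small fixed fraction of $i$. It shows that backward orbits that approach each other exponentially lift to orbits that do the same. The converse holds because $\Pi_a$ is Lipschitz.

Unstable manifolds therefore correspond under the identification. Those of $G_a$ are transverse to the contracted leaves, so $\Pi_a$ maps them locally diffeomorphically to those of $\bar G_a$. Absolute continuity of the conditional measures thus passes from $\bar\nu$ to $\nu$.

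Finally, the time taken for two circuits is bounded on $\mathcal Q$. The suspension of $\nu$ is therefore an invariant probability measure for the flow with the same properties. ∎

Berger's sets vary with $n$ in a way that we cannot control. The next lemma shows that only their measure matters.

**Lemma 5.5.** *Let $\mathcal W=[\alpha_1,\alpha_2]$ with $0<\alpha_1<\alpha_2\le2\alpha_1$. For $n\ge n_1$, let $E_n\subset\mathcal W$ be measurable with $|E_n|\le\tau|\mathcal W|$. Then*
$$\#\{n\ge n_1:\ n\pi\mu\in\mathcal W\setminus E_n\}\ \ge\ \frac{|\mathcal W|}{3\pi\mu}$$
*for all $\mu>0$ outside a set of upper density at most $4\tau$.*

*Proof.* Let $Z(\mu)=\#\{n\ge n_1:n\pi\mu\in E_n\}$. The set of $\mu$ counted for a given $n$ has measure at most $\tau|\mathcal W|/(n\pi)$, and lies in $[\alpha_1/(n\pi),\alpha_2/(n\pi)]$. Hence, as $m\to0^+$,
$$\int_0^m\mu Z(\mu)\,d\mu\le\sum_{n\ge\alpha_1/(\pi m)}\frac{\alpha_2\tau|\mathcal W|}{n^2\pi^2}\le\frac{2\tau|\mathcal W|}{\pi}\,m\,(1+o(1)).$$
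By Markov's inequality, the set on which $\mu Z(\mu)\ge|\mathcal W|/(2\pi)$ has upper density at most $4\tau$. The total number of $n\ge n_1$ with $n\pi\mu\in\mathcal W$ is $|\mathcal W|/(\pi\mu)+O(1)$. Subtracting $Z(\mu)$ gives the claim for small $\mu$ outside that set. ∎

*Proof of Theorem 5.3.* (a) Apply Lemma 5.4 with $\tau/8$ in place of $\tau$, and fix a large $j$. By (4.7), the intervals $n\pi I_{j,n}$ converge to a non-degenerate interval $\mathcal W=[\alpha_1,\alpha_2]$. Both endpoints are $j\pi+O(1)$, so $\alpha_2\le2\alpha_1$.

Let $E_n$ consist of those $\alpha\in\mathcal W$ for which $\alpha/(n\pi)$ is not in the set given by Lemma 5.4. For large $n$ we have $|E_n|\le\tau|\mathcal W|/4$. By Lemma 5.5, outside a set of upper density at most $\tau$, at least $|\mathcal W|/(3\pi\mu)$ values of $n$ each provide a strange attractor.

These attractors are disjoint, since they meet $H_A^{\rm in}$ near different critical points and different singular points of $g_\mu$. They lie in the prescribed neighbourhood for small $\mu$, since $n\ge\alpha_1/(\pi\mu)$. So (a) holds with $c=|\mathcal W|/(3\pi)$.

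(b) For each $k$, apply (a) with $\tau=1/k$, and keep only those $\mu$ that are small enough for $H(\mu)\le c/\mu$. This does not change the lower density. The union of these sets over $k$ has density one.

(c) Given a point $\bar\mu$ in the interior of the subinterval, take $j=\lfloor\bar\mu n\rfloor$ and let $n\to\infty$. The intervals $I_{j,n}$ shrink to $\bar\mu$, and Lemma 5.4 applies to each of them. ∎

## 6. Discussion

At the resonance $\delta_X=1$, strange attractors occur for a fraction of the parameters that tends to one. They occur in unbounded numbers and coexist with a number of stable periodic orbits at least of order $1/\mu$. This holds for every $\omega\ne0$ and every value of $D$.

The proofs use only the cycle through $X$, so the conclusions do not depend on the other resonance quantities $\delta_Y$ and $\delta_M$ of [11]. They apply equally to the isolated cycle with $e_{By}<0$. In [11] it was conjectured that the abundance of periodic orbits is due to the complex eigenvalues rather than to the network structure. For orbits near this cycle the conjecture is confirmed: both situations give the same map (4.1), and $e_{By}$ enters only its negligible terms.

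Theorem 5.1 can be compared with the computation reported in [11], where $\beta=0.693$ and $\mu=0.01$. For $D<1$ the formula gives $\alpha_*/(\pi\mu)\approx24.6$ stable orbits. Those with even $n$, about twelve, return to $X$ on every circuit, while the others alternate between $X$ and its symmetric copy. Eleven stable orbits, with the spacing of a single parity class, are reported there. The comparison is only indicative: that polynomial system has $r_A=2e_A$, so A5 is guaranteed only for its generic perturbations.

Some questions remain open. The attractors constructed here are thin, each following a two-circuit loop, and we have not proved the existence of the broad attractor with nearly uniform phase seen in [11]. We do not know whether the constant $c$ in Theorem 5.3(a) can be chosen independently of $\tau$. Nor have we treated the network with real eigenvalues, the resonances at $\delta_Y=1$ and $\delta_M=1$, or orbits that visit both $X$ and $Y$.
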